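\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,booktabs}
\numberwithin{equation}{section}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle#1|}
\newcommand{\Sa}{S^{(\alpha)}}
\newcommand{\Db}{\Delta S^{(\beta)}}
\newcommand{\cA}{\mathcal A}
\newcommand{\PP}{\mathbb P}

\title{\bfseries Range of validity and breakdown of the
$\alpha\leftrightarrow1/\alpha$ correspondence for R\'enyi asymmetries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The sandwiched R\'enyi asymmetry of index $\alpha$, which is a resource monotone, equals the conventional R\'enyi asymmetry of index $1/\alpha$ on pure states. Travaglino, Mazzoni and Calabrese argued by replica methods that the two also agree after homogeneous integrable quenches. They conjectured that, with interactions, this persists at every fixed ratio of time $t$ to subsystem length $\ell$. We determine how far the correspondence extends, with proofs valid for real $\alpha$. For every mixed state, the conventional asymmetry is exactly a Petz monotone of inverse index, evaluated on an escort state. For any symmetric nearest-neighbour dynamics of a chain, integrable or not, the original correspondence holds for $t\ll\sqrt\ell$. This covers homogeneous product states with any compact Lie group, and inhomogeneous tilted states with $U(1)$. In the latter case we bound the discrepancy at later times by $\frac12\log(t^2/\ell)+O(1)$, and we construct a circuit that attains this bound. Finally, we solve a homogeneous quench of the interacting integrable Rule 54 automaton throughout the ballistic regime. The two asymmetries decay with different velocities, and there are times at which one is of order $\log\ell$ while the other is exponentially small. This is a counterexample to the conjecture. The quantum Mpemba effect nevertheless occurs in this model for all the sandwiched monotones, at a common value of $t/\ell$.
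\end{abstract}

\section{Introduction}\label{sec:intro}

Quantities from quantum information theory are now standard tools for following the relaxation of many-body systems. Among them, the entanglement asymmetry \cite{AMC} measures how strongly a subsystem breaks a symmetry of the dynamics. It has revealed a quantum Mpemba effect, in which the more asymmetric of two states recovers the symmetry first \cite{AMC,Rylands,Joshi,OAC}. It is also a monotone of the resource theory of asymmetry \cite{Vaccaro,GMS}: no channel that commutes with the symmetry can increase it.

Calculations and experiments usually give access to a R\'enyi version of this quantity. Let a compact group $G$ act by unitaries $U_g$, and let $\rho_G=\int dg\,U_g\rho U_g^\dagger$ be the symmetrized state. The conventional choice \cite{AMC} is
\begin{equation}
\Db(\rho)=S_\beta(\rho_G)-S_\beta(\rho),\qquad S_\beta(\rho)=\frac{\log\Tr\rho^\beta}{1-\beta},
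\end{equation}
which is not a monotone in general \cite{KPT}. The sandwiched divergence \cite{MDSFT,WWY} gives instead
\begin{equation}
\Sa(\rho)=\frac1{\alpha-1}\log\Tr\Big(\rho_G^{\frac{1-\alpha}{2\alpha}}\rho\,\rho_G^{\frac{1-\alpha}{2\alpha}}\Big)^{\alpha},
\end{equation}
which is a monotone for $\alpha\ge1/2$, by the data processing inequality \cite{FL}.

Travaglino, Mazzoni and Calabrese \cite{TMC} recently connected the two families through
\begin{equation}\label{eq:corr}
\Sa(\rho_A)\simeq\Delta S^{(1/\alpha)}(\rho_A),
\end{equation}
where $\rho_A$ is the state of an interval of length $\ell$. Both sides typically grow as $\log\ell$ with an index-independent coefficient, so the inversion of the index concerns the term of order one. The relation is exact for pure states. Using replicas and saddle points, they obtained it also for free-fermion quenches, for Haar-random states, and for interacting integrable quenches at early times. They conjectured that in interacting integrable systems it holds as $t,\ell\to\infty$ at any fixed $t/\ell$. They also found violations when the asymmetry sits near the ends of the interval. They left open the precise conditions for \eqref{eq:corr}, in particular for non-integrable dynamics, inhomogeneous states and non-Abelian groups.

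Other work on these questions mostly relies on integer replica indices. The asymmetry of matrix product states for a compact group was computed in Ref.~\cite{CV}. Space-time duality gives the early-time R\'enyi entropies and charged moments of interacting integrable systems \cite{BKALC,BKCCR,TCKB}, and Ref.~\cite{BKALC} found that the R\'enyi entropies do not follow the usual quasiparticle picture. The exact benchmark for that method is the Rule 54 automaton \cite{Bobenko,BKP}. Its entropy growth rates were obtained in Refs.~\cite{KBP,KB}, and its charged moments in Ref.~\cite{Klobas}, for times shorter than the subsystem size.

Here we prove \eqref{eq:corr} without assuming integrability, find the largest time window in which it holds for all local dynamics, and give a counterexample to the conjecture. One mechanism underlies these results. The monotone is governed by the typical part of $\rho_A$, whereas $\Db$ is governed by the typical part of $\rho_A^\beta$, which can have exponentially small probability. The correspondence survives when these two parts carry the same asymmetry.

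Section~\ref{sec:mixed} contains identities and inequalities for arbitrary mixed states. In Sec.~\ref{sec:local} we use them to establish the correspondence for $t\ll\sqrt\ell$, and in Sec.~\ref{sec:circuit} we show that this window cannot be enlarged. Section~\ref{sec:r54} treats Rule 54 at the ballistic scale, and Sec.~\ref{sec:concl} concludes. The technical estimates are proved in four appendices.

\section{R\'enyi asymmetries of mixed states}\label{sec:mixed}

Throughout the paper Hilbert spaces are finite-dimensional, $\alpha\in[1/2,\infty)$ is fixed, and
\begin{equation}
\beta=1/\alpha .
\end{equation}
We take $\alpha\ne1$, since the two asymmetries are identical at $\alpha=1$. A statement about $\cA$ is meant to hold for both $\cA=\Sa$ and $\cA=\Db$. Positive constants $c,C$ may change from line to line and never depend on $t$ or $\ell$. We write $x\asymp y$ if $cy\le x\le Cy$.

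For a pure state $\psi=\ket\psi\bra\psi$, the invariance of $\psi_G$ gives $\bra\psi\psi_G^{\beta-1}\ket\psi=\Tr\psi_G^\beta$. The pure-state relation of Ref.~\cite{TMC} therefore holds for any group:
\begin{equation}\label{eq:pure}
\cA(\psi)=S_\beta(\psi_G).
\end{equation}
For $U(1)$, the right side is the classical R\'enyi entropy $H_\beta$ of the charge.

\subsection{An exact correspondence}

The Petz divergence obeys data processing for $0<\alpha\le2$ \cite{Petz}. In that range
\begin{equation}
\bar S^{(\alpha)}(\rho)=\min_{\sigma=\sigma_G}\frac{\log\Tr\rho^\alpha\sigma^{1-\alpha}}{\alpha-1}
\end{equation}
is an asymmetry monotone. The minimum is found by the Sibson-type argument familiar from coherence theory \cite{ZHC}. Put $Z=\Tr[(\rho^\alpha)_G]^\beta$ and $\sigma_*=[(\rho^\alpha)_G]^\beta/Z$. For symmetric $\sigma$ we have $\Tr\rho^\alpha\sigma^{1-\alpha}=Z^\alpha\Tr\sigma_*^\alpha\sigma^{1-\alpha}$. The minimum is thus attained at $\sigma_*$ and equals $(1-\beta)^{-1}\log Z$. Replacing $\rho$ by the escort state $\rho^\beta/\Tr\rho^\beta$, we obtain
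\begin{equation}\label{eq:escort}
\Delta S^{(1/\alpha)}(\rho)=\bar S^{(\alpha)}\Big(\frac{\rho^{1/\alpha}}{\Tr\rho^{1/\alpha}}\Big)
\end{equation}
for every state and every compact group. The inversion of the index is therefore exact in general, provided the state is changed as well. A pure state is its own escort.

\subsection{Mixtures of orthogonal states}

Let $\rho=\bigoplus_c p_c\rho_c$, with blocks on mutually orthogonal $G$-invariant subspaces. The definitions give
\begin{equation}\label{eq:blocks}
e^{(\alpha-1)\Sa(\rho)}=\sum_cp_c\,e^{(\alpha-1)\Sa(\rho_c)},\qquad
e^{(1-\beta)\Db(\rho)}=\sum_c\pi_c\,e^{(1-\beta)\Db(\rho_c)},
\end{equation}
where $\pi_c=p_c^\beta\Tr\rho_c^\beta/\Tr\rho^\beta$ is the weight of the block in the escort state.

If the $\rho_c$ have orthogonal supports that are not invariant, we still have
\begin{equation}\label{eq:max}
\cA\Big(\sum_cp_c\rho_c\Big)\le\max_c\cA(\rho_c).
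\end{equation}
Indeed, \eqref{eq:blocks} gives this bound for the flagged state $\sum_cp_c\rho_c\otimes\ket c\bra c$, with $G$ acting trivially on the flag. Removing the flag cannot increase $\Sa$. It leaves $\Tr\rho^\beta$ unchanged, and it cannot increase $S_\beta(\rho_G)$. The last fact is Rotfel'd's inequality \cite{Bhatia}: for $X_c\ge0$, $\Tr(\sum_cX_c)^\beta\ge\sum_c\Tr X_c^\beta$ if $\beta>1$, and the reverse holds if $\beta<1$.

\subsection{A pure core with an arbitrary edge}

Consider $\psi\otimes\tau$, where the \emph{core} $\psi$ is pure and the \emph{edge} $\tau$ is any state, symmetric or not. Discarding the edge commutes with the symmetry, so $\Sa(\psi\otimes\tau)\ge S_\beta(\psi_G)$.

The same bound holds for $\Db$, by the argument King used for entanglement-breaking channels \cite{King}. By Carath\'eodory's theorem, the Haar average can be replaced by a finite average over elements $g_k$ with weights $\mu_k$. Let $\psi_k,\tau_k$ be the rotated states, and set
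\begin{equation}
B=\sum_k\sqrt{\mu_k}\ket{\psi_k}\bra k,\qquad\Gamma=B^\dagger B,\qquad\Theta=\sum_k\ket k\bra k\otimes\tau_k .
\end{equation}
Then $\psi_G=BB^\dagger$ and $(\psi\otimes\tau)_G=B\Theta B^\dagger$. For $\beta>1$, the Araki--Lieb--Thirring inequality \cite{Araki} is the middle step in
\begin{equation}
\Tr(B\Theta B^\dagger)^\beta=\Tr(\Gamma^{1/2}\Theta\Gamma^{1/2})^\beta\le\Tr\Gamma^\beta\Theta^\beta
=\sum_k(\Gamma^\beta)_{kk}\Tr\tau_k^\beta=\Tr\psi_G^\beta\,\Tr\tau^\beta .
\end{equation}
For $\beta<1$ the inequality is reversed, and so is the sign of $1-\beta$. Combining this with \eqref{eq:pure} and \eqref{eq:max}, we find
\begin{equation}\label{eq:sandwich}
S_\beta(\psi_G)\le\cA(\psi\otimes\tau)\le\max_iS_\beta\big((\psi\otimes\phi_i)_G\big),
\end{equation}
where $\{\phi_i\}$ is any orthonormal eigenbasis of $\tau$. In particular, for $U(1)$, $\cA$ always lies between zero and the logarithm of the number of charge sectors.

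Now let $G=U(1)$ and let the core be a product of qubits with charges $0,1$. Its charge $X$ is a sum of independent Bernoulli variables, whose variance we call $V$. Suppose that the edge charge lies in a set of $w$ consecutive integers. The two ends of \eqref{eq:sandwich} are then $H_\beta(X)$ and $H_\beta(X+Y)$, where $Y$ is independent of $X$ and lies in that set. Appendix~\ref{app:bern} estimates both. For $V\ge1$ the result is
\begin{equation}\label{eq:U1}
h_\beta(V)-\frac CV\le\cA(\psi\otimes\tau)\le h_\beta(V+6w^2)+\frac CV,\qquad
h_\beta(V)=\frac12\log\big(2\pi\beta^{\frac1{\beta-1}}V\big),
\end{equation}
where $C$ depends only on $\alpha$.

\section{The correspondence under generic local dynamics}\label{sec:local}

Consider a chain of sites of dimension $d$, each carrying the same representation of $G$. It starts in a pure product state and evolves under $\hat H(t)=\sum_j\hat h_{j,j+1}(t)$. We assume only that every term commutes with $G$ and has norm at most one. Chaotic and disordered Hamiltonians are included, and so are brickwork circuits. The subsystem $A$ is an interval of $\ell$ sites.

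Evolution inside $A$ or inside its complement does not change $\cA$, so only the regions near the two cuts matter. A trace-distance estimate alone does not make this precise, because $\Db$ is sensitive to events of exponentially small probability. Appendix~\ref{app:LR} therefore also controls the rank of the error. It shows that there is $K=K(d,\alpha)$ such that, whenever
\begin{equation}
r=\lceil K(t+\log\ell)\rceil<\ell/2,
\end{equation}
we have
\begin{equation}\label{eq:trunc}
\cA(\rho_A(t))=\cA(\psi_{\rm core}\otimes\tau)+O(1/\ell).
\end{equation}
Here $\psi_{\rm core}$ is the initial state of the central $\ell-2r$ sites, and $\tau$ lives on the other $2r$ sites of $A$. The state $\tau$ is obtained by applying a symmetric unitary to the initial state of the sites within distance $r$ of the cuts, and tracing out those outside $A$.

\subsection{Inhomogeneous tilted states}

Take qubits with $G=U(1)$ and arbitrary tilting angles $\theta_j$. The charge variance of the core is $V=\frac14\sum_{j\in\rm core}\sin^2\theta_j\le\ell$, and the edge has $w=2r+1$. Equations \eqref{eq:U1} and \eqref{eq:trunc} confine both asymmetries to the same interval. For $V\ge1$ we conclude that
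\begin{equation}\label{eq:main}
\Big|\Sa(\rho_A(t))-\Delta S^{(1/\alpha)}(\rho_A(t))\Big|\le\frac12\log\Big(1+C\,\frac{(t+\log\ell)^2}{V}\Big)+\frac CV ,
\end{equation}
with $C$ depending only on $\alpha$. This bound is our first main result. It is uniform in the Hamiltonian and in the tilting profile.

When $V\ge c\ell$, the difference tends to zero for $t=o(\sqrt\ell)$. The edge need not be symmetric, and the symmetry need not be restored at late times. The bound is consistent with the violations found in Ref.~\cite{TMC}, where the asymmetry sits at the ends of $A$ and $V$ is small.

\subsection{Non-Abelian symmetries}

Let $G$ be any compact Lie group, and let every site start in the same state $\psi$. Put $n=\ell-2r$, and let $G_0$ be the subgroup that fixes $\ket\psi$ up to a phase. In Appendix~\ref{app:Lie} we prove that
\begin{equation}\label{eq:Lie}
\Db\Big(\psi^{\otimes n}\otimes\frac{P}{\Tr P}\Big)=S_\beta\big((\psi^{\otimes n})_G\big)+o(1),
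\end{equation}
uniformly over nonzero $G_0$-invariant projectors $P$ on $w=o(\sqrt n)$ sites.

The edge $\tau$ is $G_0$-invariant, and so are its spectral projectors. Hence \eqref{eq:max} and \eqref{eq:Lie} bound $\Db(\psi^{\otimes n}\otimes\tau)$ from above. By monotonicity $\Sa(\psi^{\otimes n}\otimes\tau)\le\Sa(\psi^{\otimes(n+4r)})$, and the latter is evaluated by \eqref{eq:pure} and \eqref{eq:Lie} with $P=\psi^{\otimes4r}$. Both upper bounds match the lower bound in \eqref{eq:sandwich}. Using \eqref{eq:Lie} once more with $P=\psi^{\otimes2r}$, we arrive at
\begin{equation}\label{eq:mainLie}
\Sa(\rho_A(t))=\Delta S^{(1/\alpha)}(\rho_A(t))+o(1)=S_{1/\alpha}\big((\psi^{\otimes\ell})_G\big)+o(1),\qquad t=o(\sqrt\ell).
\end{equation}
In this window both quantities stay at their initial value. For the monotone this is expected from causality. For $\Db$ it is delicate, and it fails as soon as the window is exceeded.

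\section{A circuit that saturates the bound}\label{sec:circuit}

The light cone suggests that $t\ll\ell$ should be enough for the correspondence. We now show that the condition $t\ll\sqrt\ell$ is needed.

Take a tilted product state of period three. Each cell has one data qubit in $(\ket0+\ket1)/\sqrt2$, followed by a pair in $\ket{01}$. The states $\ket{01},\ket{10}$ of the pair form a logical qubit of fixed charge. Rotations of a logical qubit, controlled-$Z$ gates and swaps all conserve the charge. They implement any gate on a few nearby logical qubits, controlled by nearby data qubits, in constant time.

Let $\mathcal D$ be the set of the $m+1$ strings $1^k0^{m-k}$ of the $m$ data qubits of $A$ closest to the left cut, and let $M=\lceil(\beta+1)m/|\beta-1|\rceil$. The circuit has three stages.
\begin{enumerate}
\item Sweep along these data qubits, record in a logical flag whether the string is in $\mathcal D$, and uncompute the intermediate results.
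\item Copy the flag along the chain, and use the copies to prepare $M$ logical Bell pairs conditionally. The pairs are prepared when the string is outside $\mathcal D$ if $\beta>1$, and when it is in $\mathcal D$ if $\beta<1$.
\item Exchange one copy of the flag, and one qubit of each of the $M$ pairs, with unused logical qubits outside $A$.
\end{enumerate}
Each stage involves $O(m)$ consecutive sites and takes time $O(m)$; the last is a permutation, realized by a network of swaps. For $\sqrt\ell\le t\le\ell$ we can therefore take $m=\lfloor ct\rfloor$, with $c=c(\alpha)$ small.

The final $\rho_A$ has two blocks, labelled by the flag, and both have probability between $2^{-m}$ and $1$. Each is a pure state times a flat state of fixed charge, of rank $2^M$ in one block and $1$ in the other. The escort weights obey
\begin{equation}
\pi_{\notin\mathcal D}/\pi_{\in\mathcal D}\le2^{\beta m-|\beta-1|M}\le2^{-m}.
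\end{equation}
The asymmetry of each block is between $0$ and $\log(\ell+1)$. By \eqref{eq:blocks}, $\Db$ thus equals its value in the block $\mathcal D$, up to $o(1)$. There the charge contains an independent summand that is uniform on $m+1$ values, so $\Db\ge\log(m+1)-o(1)$.

On the other hand, the net unitary acts outside $A$ only on qubits prepared in charge eigenstates. It induces a symmetric channel on $A$, so $\Sa$ cannot exceed its initial value $\frac12\log\ell+O(1)$. Consequently
\begin{equation}\label{eq:sharp}
\Delta S^{(1/\alpha)}(\rho_A(t))-\Sa(\rho_A(t))\ge\frac12\log\frac{t^2}{\ell}-O(1).
\end{equation}
For every $\alpha\neq1$, the bound \eqref{eq:main} is therefore optimal up to an additive constant when $\sqrt\ell\le t\le c\ell$.

\section{When interactions matter}\label{sec:r54}

The circuit above was designed to break the correspondence. We now show that the correspondence also fails in a homogeneous integrable quench from a solvable state, which is the setting of the conjecture of Ref.~\cite{TMC}.

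\subsection{Rule 54 and its solution}

Rule 54 acts on spins $s_x\in\{0,1\}$ on a ring of $2L$ sites. At step $t=1,2,\dots$, the spins with $x\equiv t\pmod2$ are updated by
\begin{equation}\label{eq:rule}
s_x\to s_x\oplus(s_{x-1}\vee s_{x+1}).
\end{equation}
In the solvable initial state \cite{KBP}, odd sites are in $\ket0$ and even sites are in $\ket\vartheta=\sqrt{1-\vartheta}\ket0+\sqrt\vartheta\ket1$, with fixed $0<\vartheta<1$. We call $b_j=s_{2j}(0)$ the \emph{letters}. We write $P_\vartheta(\omega)$ for the Bernoulli probability of a word $\omega$, and $\PP_\vartheta$ for the probability of an event. The state at time $t$ is $\sum_b\sqrt{P_\vartheta(b)}\,\ket{s(b,t)}$.

To make the conserved charge strictly on-site, we use the soliton occupations
\begin{equation}
\eta_{x+\frac12}=s_xs_{x+1},\qquad\eta_x=(1-s_{x-1})s_x(1-s_{x+1}),\qquad s_x=\eta_{x-\frac12}\vee\eta_x\vee\eta_{x+\frac12}.
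\end{equation}
If site $x$ is updated, $\eta_x$ does not change. If it is not updated, the triple $(\eta_{x-1/2},\eta_x,\eta_{x+1/2})$ stays at $000$ when $s_x=0$. When $s_x=1$ both neighbours flip, which gives $100\leftrightarrow001$ and $101\leftrightarrow010$. Rule 54 is thus a circuit of three-qubit gates on the $\eta$ qubits, and the initial state is still a product state. Each gate conserves the usual soliton number
\begin{equation}
Q=\sum_x\big(\eta_{x+\frac12}+2\eta_x\big).
\end{equation}
The subsystem $A$ consists of the $\eta$ qubits at positions in the open interval $(0,2\ell)$. We assume $t\ge15$ and $L\ge\ell+2t$.

The trajectories can be found by counting collisions, in the spirit of Ref.~\cite{KMPV}. Give the letter $b$ the \emph{weight} $1+2b$. Let $T$ denote the total weight of a word, and let $y_j-y_{j-1}=1+2b_j$. For each $x$ there is a unique pair $(i,j)=(i_x,j_x)$ with
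\begin{equation}
i+j=x,\qquad y_{j-1}-y_i\le t<y_j-y_{i-1}.
\end{equation}
We call $[i,j]$ the \emph{window} of $x$. It is the shortest interval centred at $x/2$ whose weight exceeds $t$. Put $k=t-y_{j-1}+y_i$, so that $0\le k\le1+2b_i+2b_j$ and $k\equiv t+x+1\pmod2$. We claim that
\begin{equation}\label{eq:sol}
s_x(t)=0\iff\{t,t+1\}\cap Z_x\ne\emptyset,\qquad Z_x=\{y_q-y_{p-1}:p+q=x\}.
\end{equation}

To check this, set $u=y_{j-1}-y_i$. Two consecutive elements of $Z_x$ are $u$ and $u+2+2b_i+2b_j$. Between them, $Z_{x-1}$ contains only $u+1+2b_i$, and $Z_{x+1}$ contains only $u+1+2b_j$. Equation \eqref{eq:sol} then gives the following values of $s_{x-1}s_xs_{x+1}$:
\begin{equation}\label{eq:table}
\begin{array}{c|cccccc}
(b_i,b_j)&k=0&k=1&k=2&k=3&k=4&k=5\\\hline
(0,0)&000&000\\
(1,0)&100&110&011&001\\
(0,1)&001&011&110&100\\
(1,1)&101&111&010&010&111&101
\end{array}
\end{equation}
If $k$ is even, site $x$ is the next to be updated, and the eight transitions $k\to k+1$ are the eight cases of \eqref{eq:rule}. If $k$ is odd, the condition \eqref{eq:sol} reads $t+1\in Z_x$ both before and after the next step, so $s_x$ does not change. The formula also reproduces the initial data, which proves the claim.

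Each triple occurs exactly once for each parity of $k$ in \eqref{eq:table}. Three adjacent spins therefore determine $(b_i,b_j,k)$. From the definition of the window, the move $x\to x+1$ acts as
\begin{equation}
(i,j,k)\to\begin{cases}(i+1,\ j,\ k+1+2b_{i+1}),&k\le2b_j,\\(i,\ j+1,\ k-1-2b_j),&k>2b_j.\end{cases}
\end{equation}
This gives a \emph{decoding rule}. The spins $s_{x-1},\dots,s_{x'+1}$ carry the same information as $k_x$ together with the two words $b[i_x,i_{x'}]$ and $b[j_x,j_{x'}]$. If $j_x\le i_{x'}$, they also fix the positions of these words, and hence every letter in $[i_x,j_{x'}]$. Indeed, the window of $x$ is then the unique initial segment of the first word with weight $t-k_x+2+2b_{i_x}+2b_{j_x}$. Its length and the condition $i_x+j_x=x$ determine $i_x$ and $j_x$.

The table also shows that $b_{i_x}+b_{j_x}=s_{x-1}+s_{x+1}+2\eta_x$, and that the end letter retained in the move $x\to x+1$ equals $s_x\vee s_{x+1}$. Summing the first identity over $1\le x\le2\ell-1$ and subtracting the repeated letters, we get
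\begin{equation}\label{eq:count}
Q_A=\sum_{p=i_1}^{i_{2\ell-1}}b_p+\sum_{p=j_1}^{j_{2\ell-1}}b_p-s_0(1-s_1)-s_{2\ell}(1-s_{2\ell-1}).
\end{equation}

\subsection{The reduced density matrix}\label{sec:rdm}

Let $a,a'$ be the smallest non-negative integers such that the words $\omega=b[-a,a]$ and $\omega'=b[\ell-a',\ell+a']$ have weight above $t-12$. Their weights are at most $t-6$. Adding two letters keeps the weight at most $t$, while adding twelve takes it above $t$. Hence
\begin{equation}\label{eq:windows}
[-a-1,a+1]\subset[i_x,j_x]\subset[-a-8,a+8]\qquad\text{for }|x|\le2,
\end{equation}
and similarly for $|x-2\ell|\le2$. Define
\begin{equation}
n=\ell-a-a'-17 .
\end{equation}
When $n\ge0$, we call $c=(\omega,\omega')$ the \emph{label}. The eight letters on either side of $\omega$ and of $\omega'$ form the \emph{buffer}, and the $n$ letters in $[a+9,\ell-a'-9]$ form the \emph{core}.

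The configuration of the complement $\bar A$ determines $s_{2\ell+1},\dots,s_{2L-1}$, and is determined by $s_{2\ell-1},\dots,s_{2L+1}$. By the decoding rule and \eqref{eq:windows}, it always reveals the letters in $[\ell-a',L+a]$, and hence $a$ and $a'$. For $n\ge0$ it reveals $c$ and does not depend on the core.

The configuration of $A$ is equivalent to $s_1,\dots,s_{2\ell-1}$ together with $\eta_{1/2}$ and $\eta_{2\ell-1/2}$. For $n\ge0$ we have $j_2\le i_{2\ell-2}$, so it reveals all letters in $[i_2,j_{2\ell-2}]$, including $c$ and the core. At fixed $c$ it is equivalent to the core letters together with some edge data $\chi$. These data consist of $i_2$, $j_{2\ell-2}$, the buffer letters in $[i_2,j_{2\ell-2}]$, and the two boundary occupations. By \eqref{eq:windows}, $\chi$ is a function of the 32 buffer letters.

Since both sides know the label, $\rho_A$ is block diagonal in it. At fixed label the remaining letters are independent. Therefore, exactly,
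\begin{equation}\label{eq:rdm}
\rho_A(t)\cong\Big[\bigoplus_cp_c\,\big(\ket\vartheta\bra\vartheta\big)^{\otimes n_c}\otimes\tau_c\Big]\oplus\rho_*,\qquad p_c=P_\vartheta(\omega)P_\vartheta(\omega').
\end{equation}
Here $\tau_c$ has dimension at most $2^{32}$, and the unnormalized block $\rho_*$ collects the configurations with $n<0$.

By \eqref{eq:count}, within a block $Q_A=2\sum_{\rm core}b_p+q_c(\chi)$, where $q_c$ varies by at most $66$. The total charge is even, so $\rho_A$ commutes with $(-1)^{Q_A}$, and the eigenvectors of $\tau_c$ can be chosen with definite parity. After shifting and halving the charge of each eigenvector, the derivation of \eqref{eq:U1} applies with bounded $w$. Uniformly in the label,
\begin{equation}\label{eq:oneblock}
\cA(\rho_c)=h_\beta\big(\vartheta(1-\vartheta)n_c\big)+O(1/n_c),\qquad n_c\ge1 .
\end{equation}
The correspondence thus holds in each block with a large core. However, the size of the core depends on the label, and the two averages in \eqref{eq:blocks} select different labels.

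\subsection{Two velocities}

Let $t,\ell\to\infty$ with $t/\ell\to\zeta>0$. The asymmetry of every block lies in $[0,\log6\ell]$, so blocks of exponentially small total weight can be dropped from \eqref{eq:blocks}.

For $\Sa$ the weights are the true probabilities. By Hoeffding's inequality, for each $\epsilon>0$ we have $|a+a'-v_1t|\le\epsilon\ell$ except with exponentially small probability, where $v_1=1/(1+2\vartheta)$. If $v_1\zeta<1$, the core has length $n\simeq\ell-v_1t$. If $v_1\zeta>1$, all but an exponentially small part of the weight lies in a diagonal block of $\rho_*$ (Appendix~\ref{app:nocore}). Hence
\begin{equation}\label{eq:S54}
\Sa(\rho_A(t))=\begin{cases}
\frac12\log\big[2\pi\alpha^{\frac\alpha{\alpha-1}}\vartheta(1-\vartheta)(\ell-v_1t)\big]+o(1),&\zeta<1+2\vartheta,\\[3pt]
O(e^{-c\ell}),&\zeta>1+2\vartheta.\end{cases}
\end{equation}
Because $\Sa$ is non-decreasing in $\alpha$ \cite{MDSFT}, this extends to $\alpha=1$. There it has the form predicted for early times in Ref.~\cite{BKCCR}.

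For $\Db$ we need the escort weights. Define $z>0$ and $\nu,\lambda,\bar\nu$ by
\begin{equation}\label{eq:z}
\frac{(1-\vartheta)^\beta}{z}+\frac{\vartheta^\beta}{z^3}=1,\qquad\nu=\frac{\vartheta^\beta}{z^3},\qquad
\lambda=\vartheta^\beta+(1-\vartheta)^\beta,\qquad\bar\nu=\frac{\vartheta^\beta}\lambda .
\end{equation}
Every word then satisfies
\begin{equation}\label{eq:tilt}
P_\vartheta(\omega)^\beta=z^{T(\omega)}P_\nu(\omega)=\lambda^{|\omega|}P_{\bar\nu}(\omega).
\end{equation}
The two words of a label have weight $t+O(1)$, and $\Tr\tau_c^\beta\asymp1$. It follows that
\begin{equation}\label{eq:pi}
p_c^\beta\Tr\rho_c^\beta\asymp z^{2t}P_\nu(\omega)P_\nu(\omega').
\end{equation}
As a check, $\Lambda=z^2$ solves $\Lambda^3=[(1-\vartheta)^\beta\Lambda+\vartheta^\beta]^2$, the cubic that governs R\'enyi entropy growth in Refs.~\cite{KBP,KB}.

Up to bounded factors, the escort weights of the labels are those of a quench with $\vartheta$ replaced by $\nu$. As long as the labelled blocks dominate, the core therefore has length $n\simeq\ell-v_\beta t$, where
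\begin{equation}\label{eq:v}
v_\beta=\frac1{1+2\nu},\qquad\frac\nu{(1-\nu)^3}=\Big[\frac\vartheta{(1-\vartheta)^3}\Big]^\beta .
\end{equation}
Appendix~\ref{app:nocore} compares these blocks with $\rho_*$ and identifies the threshold
\begin{equation}
\zeta_\beta=\frac{\log\lambda}{\log z}\quad(\beta>1),\qquad\zeta_\beta=1+2\nu\quad(\beta<1).
\end{equation}
The outcome is
\begin{equation}\label{eq:D54}
\Delta S^{(1/\alpha)}(\rho_A(t))=\begin{cases}
\frac12\log\big[2\pi\alpha^{\frac\alpha{\alpha-1}}\vartheta(1-\vartheta)(\ell-v_\beta t)\big]+o(1),&\zeta<\zeta_\beta,\\[3pt]
O(1),&\zeta>\zeta_\beta.\end{cases}
\end{equation}
The second line improves to $O(e^{-c\ell})$ when also $\zeta>1+2\bar\nu$. For $\beta>1$ one has $1+2\bar\nu<\zeta_\beta<1/v_\beta$. In that case $\Db$ jumps from $\frac12\log\ell+O(1)$ to an exponentially small value at $\zeta_\beta$.

Equations \eqref{eq:S54} and \eqref{eq:D54} are our second main result. Below both thresholds they give
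\begin{equation}\label{eq:gap}
\Sa(\rho_A(t))-\Delta S^{(1/\alpha)}(\rho_A(t))\longrightarrow\frac12\log\frac{1-v_1\zeta}{1-v_{1/\alpha}\zeta}.
\end{equation}
By \eqref{eq:v}, this limit is nonzero for every $\alpha\ne1$ and arbitrarily small $\zeta>0$, except at the single value of $\vartheta$ that solves $\vartheta=(1-\vartheta)^3$. The conjectured equality must be replaced by one between different times,
\begin{equation}
\Delta S^{(1/\alpha)}(\rho_A(t))=\Sa\big(\rho_A(\lfloor v_{1/\alpha}t/v_1\rfloor)\big)+o(1),\qquad\zeta<\zeta_{1/\alpha}.
\end{equation}

The equal-time relation can fail even at leading order. If $\beta>1$ and $\vartheta\ge1/2$, then $\bar\nu\ge\vartheta$ and so $\zeta_\beta>1+2\vartheta$. In the interval $1+2\vartheta<\zeta<\zeta_\beta$,
\begin{equation}
\Delta S^{(1/\alpha)}(\rho_A(t))=\tfrac12\log\ell+O(1),\qquad\Sa(\rho_A(t))=O(e^{-c\ell}).
\end{equation}
For $\vartheta=1/2$ and $\beta=2$, \eqref{eq:z} reads $4z^3=z^2+1$, and the interval is $2<\zeta<\zeta_2\approx2.16$. There the second R\'enyi asymmetry diverges with $\ell$, although $\rho_A$ is exponentially close to a symmetric state.

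In the replica language of Ref.~\cite{TMC}, the total number of replicas is continued to $1$ for $\Sa$ and to $\beta$ for $\Db$. The free-fermion velocities are independent of that number, whereas the velocity \eqref{eq:v} is not.

\subsection{Robustness of the Mpemba effect}

Take $1/2\le\vartheta_1<\vartheta_2<1$. By \eqref{eq:S54}, the ordering of the two states is decided by the linear functions $\vartheta_i(1-\vartheta_i)[1-\zeta/(1+2\vartheta_i)]$. The first starts higher and reaches zero sooner, so they cross at a single point $\zeta_M<1+2\vartheta_1$. The Mpemba effect therefore occurs for every $\alpha\in[1/2,\infty)$, at the same $\zeta_M$.

The conventional asymmetry can place the crossing elsewhere. For $\vartheta_1=1/2$ and $\vartheta_2$ close to $1$, \eqref{eq:D54} shows that the curves of $\Delta S^{(2)}$ cross only at the jump $\zeta_2\approx2.16$ of the first state. By then all the sandwiched monotones of that state are exponentially small.

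\section{Conclusions}\label{sec:concl}

The $\alpha\leftrightarrow1/\alpha$ correspondence needs neither integrability nor an Abelian symmetry. For the product states considered here, locality alone enforces it for $t\ll\sqrt\ell$, and it does not enforce it for longer. For $U(1)$ and $\sqrt\ell\le t\le c\ell$, the largest possible discrepancy is $\frac12\log(t^2/\ell)+O(1)$ when the core has extensive charge variance. At the ballistic scale, integrability does not protect the correspondence: in Rule 54 the interactions correlate the size of the coherent region with the entanglement spectrum. The relation that holds for all states is the escort identity \eqref{eq:escort}.

Our results do not contradict the free-fermion and Haar-random calculations of Ref.~\cite{TMC}, which we have not rederived. We have not treated entangled initial states or higher dimensions. We expect the mechanism of Sec.~\ref{sec:r54} to operate in integrable Hamiltonians such as the XXZ chain, but we have proved it only for Rule 54. The behaviour of a fixed chaotic Hamiltonian at $t\gg\sqrt\ell$ also remains open.

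\appendix
\section{Truncation of the dynamics}\label{app:LR}

Write the evolution as $(U_A\otimes U_{\bar A})W$, where the first factor is generated by $\hat H$ without the terms that cross the cuts. That factor does not affect $\cA$. Define $W_k$ in the same way, keeping only the terms supported on the $k$ sites on either side of each cut.

We use the Lieb--Robinson bound in its factorial form for strictly local, time-dependent interactions \cite{LR,HHKL}. Each bond overlaps at most three bonds. The commutator of an evolved cut term with a bond leaving its $k$-neighbourhood thus has norm at most $2\sum_{p\ge k-1}(6t)^p/p!$. Integrating twice in time gives
\begin{equation}
\|W-W_k\|\le(\kappa t/k)^k
\end{equation}
with a numerical constant $\kappa$. Let $\Psi_k$ be the initial state evolved by $W_k$. For $k\ge r\ge Kt$ and $K\ge\kappa$, we have $\|\Psi_k-\Psi_{k+1}\|_1\le\epsilon_k=4(\kappa/K)^k$.

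The reduced state $\rho_k$ has rank at most $d^{2k}$, since $W_k$ touches at most $2k$ sites outside $A$. The operators $U_g$ on $A$ are $\ell$-th tensor powers, so they span a space of dimension at most $(\ell+1)^{d^2}$. Hence $\rho_k$ and $(\rho_k)_G$ have rank at most $R_k=(\ell+1)^{d^2}d^{2k}$. The state $\rho_r$ is the one on the right of \eqref{eq:trunc}.

We remove the negative powers in $\Sa$ by passing to the complement, as in the duality of Ref.~\cite{TBH}. For a pure state $\Psi$ with reduced state $\rho$, set $M=\Tr_A[\rho_G^{\beta-1}\Psi]$. The two marginals of $\rho_G^{(\beta-1)/2}\ket\Psi$ have the same nonzero spectrum. Thus $M$ has the rank of $\rho$, and
\begin{equation}\label{eq:M}
\Sa=\frac{\log\|M\|_\alpha}{1-\beta},\qquad\Db=\frac1{1-\beta}\log\frac{\Tr M}{\Tr\rho^\beta},
\end{equation}
where $\|M\|_\alpha=(\Tr|M|^\alpha)^{1/\alpha}$. Introduce a register $E$ for the finite group average, and let $\Omega$ be the marginal on $E\bar A$ of $\sum_p\sqrt{\mu_p}\ket p_E\,U_{g_p}\ket\Psi$, with $U_{g_p}$ acting on $A$. The marginal on $A$ is $\rho_G$. So $\Omega$ has the rank of $\rho_G$, and the Schmidt decomposition gives $M=\Tr_E\Omega^\beta$.

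For $X,Y\ge0$ and $0<\gamma\le1$, $\|X^\gamma-Y^\gamma\|\le\|X-Y\|^\gamma$ \cite{Bhatia}. Applying this with $\gamma=\beta/2$ and squaring the operators, we get
\begin{equation}
\|\rho_k^\beta-\rho_{k+1}^\beta\|_1,\ \|M_k-M_{k+1}\|_1\le4R_{k+1}\epsilon_k^{\beta/2}.
\end{equation}
For $\alpha\ge1/2$, the function $\|\cdot\|_\alpha^{1/2}$ is subadditive and $\|X\|_\alpha\le\operatorname{rank}(X)\|X\|_1$. The square roots of $\Tr\rho^\beta$, $\Tr M$ and $\|M\|_\alpha$ therefore change by at most $3R_{k+1}\epsilon_k^{\beta/4}$ from $k$ to $k+1$. At $k=r$ each square root is at least $1/R_r$, because $\beta\le2$ and $\|M\|_\alpha\ge\Tr M/R_r$. Their total relative change is at most
\begin{equation}
3R_r\sum_{k\ge r}R_{k+1}\epsilon_k^{\beta/4}\le C(\ell+1)^{2d^2}\sum_{k\ge r}\big[d^4(\kappa/K)^{\beta/4}\big]^k .
\end{equation}
Choose $K\ge2d^2+1$ so large that the bracket is at most $1/e$. Since $r\ge K\log\ell$, the right side is $O(1/\ell)$. With \eqref{eq:M}, this proves \eqref{eq:trunc}.

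\section{Bernoulli sums with bounded noise}\label{app:bern}

We bound $H_\beta(X+Y)$ by majorization, a standard route to R\'enyi inequalities for sums \cite{MWW}. Let $p$ and $p'$ be the laws of $X$ and $Y$. Let $Y_0$ be binomial with $24w^2$ fair trials, and call its law $u$. Its variance is $6w^2$, and $u_{\max}\le(12\pi w^2)^{-1/2}\le1/(6w)$. We show that $p*p'$ majorizes $p*u$.

Convolution preserves log-concavity, so $p*u$ and $F=p*1_{[1,k]}$ are log-concave. The $k$ largest entries of $p*u$ are consecutive and sum to $\max(F*u)$. Those of $p*p'$ sum to at least $\gamma=\max(F*p')$. It is thus enough to prove $F*u\le\gamma$.

Let $F$ attain its maximum $F_0$ at $s_0$. We may assume $\delta=1-\gamma/F_0>0$. The interval $I=\{F>\gamma\}$ has fewer than $w$ points, since otherwise $F*p'$ would exceed $\gamma$ somewhere. Convolution with $p'$ spreads $I$ over fewer than $2w$ points, so $\sum_IF\le2w\gamma$. As $F-\gamma\le\delta F$, it follows that
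\begin{equation}
\sum_{s\in I}(F(s)-\gamma)\le2w\gamma\delta .
\end{equation}
Also $F(s_0\pm w)\le\gamma$. Log-concavity then gives $F(s)\le\gamma^2/F_0=\gamma(1-\delta)$ for $|s-s_0|\ge2w$. For every $q$,
\begin{equation}
(F*u)(q)-\gamma\le2w\gamma\delta\,u_{\max}-\gamma\delta(1-4wu_{\max})\le0 .
\end{equation}
By Schur concavity, $H_\beta(X+Y)\le H_\beta(X+Y_0)$. The variable $X+Y_0$ is a Bernoulli sum of variance $V+6w^2$.

It remains to show that $H_\beta(X)=h_\beta(V)+O(1/V)$, uniformly over Bernoulli sums. This is the usual local expansion \cite{Petrov}. The third and fourth cumulants are at most $V$ in modulus, and $|\mathbb Ee^{i\xi X}|\le e^{-2V\sin^2(\xi/2)}$. If the mean is an integer, Fourier inversion gives it probability $(2\pi V)^{-1/2}(1+O(1/V))$, because the cubic term is odd. Bernoulli sums are closed under exponential tilting. Tilting the mean to $q=\mathbb EX+x\sqrt V$ gives, for large $V$ and $|x|\le V^{1/6}$,
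\begin{equation}
p_q=\frac{e^{-x^2/2}}{\sqrt{2\pi V}}\Big[1+\frac{\kappa_3(x^3-3x)}{6V^{3/2}}+O\Big(\frac{1+x^6}V\Big)\Big],
\end{equation}
where $\kappa_3$ is the third cumulant. By Bernstein's inequality, the other values of $q$ contribute $O(e^{-cV^{1/3}})$ to $\sum_qp_q^\beta$. By Poisson summation, the odd term is equally negligible. Hence $\sum_qp_q^\beta=\beta^{-1/2}(2\pi V)^{(1-\beta)/2}(1+O(1/V))$. For bounded $V$, Bernstein's inequality bounds $H_\beta$ directly. This completes the proof of \eqref{eq:U1}.

\section{Compact Lie groups}\label{app:Lie}

The orbit of $\psi$ is the compact manifold $G/G_0$, of dimension $f$. Give it the invariant probability measure $dx$ and the distance $\delta(x,y)=(1-|\langle\psi_x|\psi_y\rangle|^2)^{1/2}$. Small balls have measure $\asymp\delta^f$, and $|\langle\psi_x|\psi_y\rangle|^n\le e^{-n\delta^2/2}$. Since $P$ is $G_0$-invariant, its rotation $P_x$ is well defined on the orbit. Nearby points are related by group elements at distance $O(\delta)$ from the identity, so $\|P_x-P_y\|\le Cw\,\delta(x,y)$. Put
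\begin{equation}
N=n^{f/2},\quad R=\Tr P,\quad\Sigma=\int dx\,\psi_x^{\otimes n}\otimes P_x,\quad F_P(\gamma)=\frac{N^{\gamma-1}}R\Tr\Sigma^\gamma .
\end{equation}
The left side of \eqref{eq:Lie} is $\log N+(1-\beta)^{-1}\log F_P(\beta)$. Write $F_0$ for the same function without an edge. We must show that $F_P(\beta)/F_0(\beta)\to1$.

The Schur test for the Gram kernel gives $\|\Sigma\|\le\sup_y\int dx\,|\langle\psi_x|\psi_y\rangle|^n\le C/N$. Thus $F_P(\gamma)=\int s^{\gamma-1}d\mu_P(s)$ for a probability measure $\mu_P$ on $(0,C]$. Since $F_0(2)=N\int dx\,|\langle\psi_x|\psi\rangle|^{2n}\ge c$ and $\beta\le2$, we also have $F_0(\beta)\ge c$.

For integer $k$, with $x_{k+1}=x_1$,
\begin{equation}
F_P(k)=N^{k-1}\int\prod_{i=1}^kdx_i\,\langle\psi_{x_i}|\psi_{x_{i+1}}\rangle^n\ \frac{\Tr P_{x_1}\cdots P_{x_k}}R .
\end{equation}
The last factor differs from $1$ by at most $C_kw\sum_{i<k}\delta(x_i,x_{i+1})$. The Gaussian bound on the first $k-1$ overlaps gives $|F_P(k)-F_0(k)|\le C_kw/\sqrt n\to0$. By the Weierstrass theorem, $\int\varphi\,d(\mu_P-\mu_0)\to0$ for every continuous $\varphi$ on $[0,C]$, uniformly in $P$. This settles $\beta>1$.

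For $\beta<1$ the function $s^{\beta-1}$ is unbounded at zero. It is enough to show that $F_P(\gamma)\le C$ for $\gamma=\beta/2$, since the region $s<\epsilon$ then contributes at most $C\epsilon^{\beta/2}$. Divide the orbit into $O(N)$ cells of radius $n^{-1/2}$, each of measure $O(1/N)$. In a cell centred at $x$, the states are obtained from the central one by $e^{i\xi\cdot J}$ with $|\xi|\le Cn^{-1/2}$. Here $J$ denotes the generators with their mean in $\psi_x^{\otimes n}$ subtracted.

On the range of $\psi_x^{\otimes n}\otimes P_x$, Hoeffding's inequality and $w\le\sqrt n$ bound the norm of $(\xi\cdot J)^k$ by $(C\sqrt k)^k$. The Taylor polynomial of $e^{i\xi\cdot J}$ of degree $k-1$ maps that range into a fixed subspace of dimension at most $k^{\dim G}R$. The remainder has norm at most $\rho_k=(C\sqrt k)^k/k!$. By the min-max principle, the cell average of $\psi_y^{\otimes n}\otimes P_y$ has at most $k^{\dim G}R$ eigenvalues above $\rho_k^2$, and none above $1$. Since $\rho_k$ decays faster than exponentially, the trace of its $\gamma$-th power is at most $CR$. Rotfel'd's inequality, applied to the sum over cells, gives $\Tr\Sigma^\gamma\le CN^{1-\gamma}R$, as required.

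\section{Rule 54: the blocks without a core}\label{app:nocore}

The configuration of $A$ always determines the words $\omega_R=b[i_2,i_{2\ell-2}]$ and $\omega_L=b[j_2,j_{2\ell-2}]$. Each pair of words corresponds to at most $24$ configurations. The configuration also determines $D=y_{j_2}-y_{i_{2\ell-2}}$, which is the weight of the window of site $2$ minus $T(\omega_R)$. We have
\begin{equation}\label{eq:words}
|\omega_R|+|\omega_L|=2\ell-2,\qquad T(\omega_R),\ T(\omega_L)=t-D+O(1).
\end{equation}
By \eqref{eq:windows}, $j_2-i_{2\ell-2}$ lies between $a+a'-\ell$ and $a+a'-\ell+16$. If $D>48$, then $a+a'>\ell$ and $\bar A$ knows every letter. These configurations form a diagonal, hence symmetric, block $\rho_{\rm d}$ of $\rho_*$. The rest of $\rho_*$ is a block $\rho_{\rm b}$ in which $|D|\le48$ and $|a+a'-\ell|\le48$. This justifies the second line of \eqref{eq:S54}.

\paragraph{Weights of the blocks.}
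Let $Z_{\rm lab},Z_{\rm b},Z_{\rm d}$ be the contributions of the labelled blocks, of $\rho_{\rm b}$ and of $\rho_{\rm d}$ to $\Tr\rho_A^\beta$. By \eqref{eq:pi}, $Z_{\rm lab}\asymp z^{2t}\PP_\nu(n\ge0)$.

When $n<0$, at most $15$ letters are unknown to $\bar A$. So $\rho_*$ is a sum of rank-one terms, each involving at most $2^{15}$ basis states. The Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:diag}
\rho_*\le2^{15}\operatorname{diag}\rho_*,\qquad\rho_*\le2^{15}(\rho_*)_G .
\end{equation}
A diagonal entry of $\rho_*$ is at most $CP_\vartheta(\omega_R)P_\vartheta(\omega_L)$. If the two words overlap, this holds because their positions are fixed and they share at most $17$ letters. Otherwise they are separated by a word whose weight $E$ is fixed, and the choice of this word fixes the positions. The sum $u_E$ of $P_\vartheta$ over words of weight $E$ obeys $u_E=(1-\vartheta)u_{E-1}+\vartheta u_{E-3}$, with $u_E=(1-\vartheta)^E$ for $E=0,1,2$. Hence $(1-\vartheta)^2\le u_E\le1$, and the bound holds again. Concatenating the two words, we find
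\begin{equation}\label{eq:upper}
Z_{\rm b},\ Z_{\rm d}\le C\ell\sum_{|\omega|=2\ell-2}P_\vartheta(\omega)^\beta ,
\end{equation}
where the sum is restricted to $|T(\omega)-2t|\le C$ for $Z_{\rm b}$ and to $T(\omega)\le2t+C$ for $Z_{\rm d}$. In particular, \eqref{eq:tilt} gives
\begin{equation}\label{eq:two}
Z_{\rm lab}+Z_{\rm b}\le C\ell z^{2t},\qquad Z_{\rm b}+Z_{\rm d}\le C\ell\lambda^{2\ell}.
\end{equation}

For a lower bound, suppose $\zeta>1+2\bar\nu$. Take any $\omega_R,\omega_L$ of length $\ell-1$ that begin and end with $0$ and contain $\lfloor\bar\nu\ell\rfloor$ ones each. Separate them by a word chosen so that the interval joining their first letters has as weight the odd one of $t+1,t+2$. This interval has odd length, and centring it at $1$ makes it the window of site $2$. Its translate by $\ell-2$ joins the last letters, has the same weight, and is the window of site $2\ell-2$. The pair therefore occurs with probability at least $(1-\vartheta)^2P_\vartheta(\omega_R)P_\vartheta(\omega_L)$, and $D>48$ for large $\ell$. Summing over pairs with \eqref{eq:tilt} and Stirling's formula,
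\begin{equation}\label{eq:lower}
Z_{\rm d}\ge c\lambda^{2\ell}/\ell\qquad(\zeta>1+2\bar\nu).
\end{equation}

\paragraph{The case $\beta>1$.}
Here $z,\lambda<1$. The function $\log[(1-\vartheta)^\beta e^\xi+\vartheta^\beta e^{3\xi}]$ is strictly convex. Its slopes at $\xi=0$ and $\xi=-\log z$ are $1+2\bar\nu$ and $1+2\nu$, and the chord between these points has slope $\zeta_\beta$. So $1+2\bar\nu<\zeta_\beta<1+2\nu$.

If $\zeta<\zeta_\beta$, then $\PP_\nu(n\ge0)\to1$, and $z^{2t}$ exceeds $\lambda^{2\ell}$ exponentially. The labelled blocks dominate, and Hoeffding's inequality for $\PP_\nu$ gives the first line of \eqref{eq:D54}. If $\zeta>\zeta_\beta$, \eqref{eq:two} and \eqref{eq:lower} show that the symmetric block $\rho_{\rm d}$ dominates exponentially.

\paragraph{The case $\beta<1$.}
Now $z,\lambda>1$. If $\zeta<1+2\nu$, \eqref{eq:upper} bounds $Z_{\rm b}+Z_{\rm d}$ by $C\ell z^{2t}$ times the $\PP_\nu$-probability that $2\ell-2$ letters weigh at most $2t+C$. This probability is exponentially small, and the first line of \eqref{eq:D54} follows as before.

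If $\zeta>1+2\bar\nu$, the pairs of words in $Z_{\rm lab}+Z_{\rm b}$ have total length at most $2\ell$ and total weight at least $2t-C$. This is exponentially unlikely under $\PP_{\bar\nu}$. By \eqref{eq:tilt} and \eqref{eq:lower}, $\rho_{\rm d}$ dominates exponentially.

The remaining values of $\zeta>\zeta_\beta$ have the form $\zeta=1+2\nu'$ with $\nu<\nu'<1$. We can write $P_\nu(\omega)=e^{\gamma|\omega|-\gamma'T(\omega)}P_{\nu'}(\omega)$ with $\gamma>\gamma'>0$. By \eqref{eq:pi}, the labels with $n=k$ have escort weight at most
\begin{equation}
Ce^{-2\gamma k}\,\PP_{\nu'}(n=k)/\PP_{\nu'}(n=0).
\end{equation}
Up to a bounded factor, $\PP_{\nu'}(a=m)$ is the binomial probability that $2m-1$ letters have weight in $(t-18,t-12]$. It is $O(\ell^{-1/2})$ for all $m$, and at least $c\ell^{-1/2}$ for $|m-\ell/2|\le2\sqrt\ell$. The two words of a label are disjoint, so convolution gives $\PP_{\nu'}(n=k)\le C\ell^{-1/2}$ and $\PP_{\nu'}(n=0)\ge c\ell^{-1/2}$. A block with $n=k$ has $O(k+1)$ charge sectors. The labelled blocks therefore contribute $O(1)$ to the second sum in \eqref{eq:blocks}.

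Finally, $x^{\beta-1}$ is operator decreasing, so \eqref{eq:diag} implies
\begin{equation}
\Tr\rho_*^\beta\ge2^{15(\beta-1)}\Tr\rho_*(\rho_*)_G^{\beta-1}=2^{15(\beta-1)}\Tr(\rho_*)_G^\beta .
\end{equation}
Hence $\rho_*$ also contributes $O(1)$, which completes the proof of \eqref{eq:D54}.

\end{document}
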